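# Maximal Subsemigroups of Symmetric Inverse Monoids via Families of Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the classification of the maximal subsemigroups and maximal inverse subsemigroups of the symmetric inverse monoid $I_X$ that contain one of four groups: the symmetric group, the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, or the stabiliser of a finite partition into moieties. The classification is due to Hampenberg Christensen for countable $X$, and to Hampenberg and Péresse in general. Our proof applies to every infinite $X$. Up to inversion, each of the maximal subsemigroups is the stabiliser of a family of subsets of $X$, and a single exchange lemma determines which families occur.

## 1 Introduction

A group records the symmetries of an object as a whole, while an inverse semigroup also records the isomorphisms between its parts [1]. In this wider setting the role of the symmetric group passes to the *symmetric inverse monoid* $I_X$, which consists of all bijections between subsets of a set $X$. One way to approach its subsemigroups is from the top, by asking for the maximal ones.

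For finite $X$, the maximal inverse subsemigroups of $I_X$ are described in [2]. For infinite $X$, maximal subgroups of $\operatorname{Sym}(X)$ are studied in [3–6], among other places. The maximal subsemigroups of the full transformation monoid $X^X$ containing $\operatorname{Sym}(X)$ were found by Gavrilov [7] and Pinsker [8]. East, Mitchell and Péresse [9] went on to treat the three stabilisers named in the abstract.

The principal classification in Hampenberg Christensen's thesis [10] is the analogue of these results for $I_X$ with $X$ countably infinite. It consists of Theorems 3.19, 3.24, 3.40 and 3.48 there, with their corollaries on inverse subsemigroups. For each group, the proof shows that the candidate semigroups are pairwise incomparable and then builds particular products of partial bijections case by case, drawing on results from [5] and [9]. Hampenberg and Péresse [11] extended the classification to all infinite $X$ by passing to $X^X$ and applying the results of [9].

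We reprove the whole classification, for all infinite $X$, using only elementary cardinal arithmetic. The proof rests on two observations.

The first is that a subsemigroup $U$ preserves the family $\mathcal R(U)$ of sets containing the image of an everywhere defined element of $U$. The stabiliser of a suitable family is maximal for a direct algebraic reason (Proposition 3.2). Consequently, no two candidates need to be compared, and the inverse subsemigroups are obtained at the same time.

The second is that a member of $\mathcal R(U)$ can be altered almost at will inside any set whose symmetric group lies in $U$ (Lemma 3.6). With this lemma, computing $\mathcal R(U)$ takes a paragraph or two for each group.

Several ingredients have earlier sources. Lemma 3.4 is the factorisation argument of [10, Theorem 3.13], with the squaring step of [11, Section 2.5], and we include its proof. Stabilisers of families of sets are a familiar source of maximal subgroups [4, 6]. For partitions, Lemma 3.6 is close in spirit to [9, Lemma 9.4], and the relation $\rho_f$ of Section 7 comes from [9, 10]. The minimal choice made in Section 5 corresponds to the descent in the proof of [10, Theorem 3.24].

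### 1.1 Outline

- **Section 2** fixes the notation and describes the four groups.
- **Section 3** reduces the classification to the computation of $\mathcal R(U)$ and proves the exchange lemma.
- **Sections 4–7** treat the four groups in turn.

## 2 Background

### 2.1 Conventions

We work in ZFC and fix an infinite set $X$ of cardinality $\kappa$. A subset of $X$ is *large* if it has cardinality $\kappa$. A *moiety* of a large set $W$ is a large subset of $W$ whose complement in $W$ is also large. A natural number $n$ is identified with $\{0,\dots,n-1\}$.

Elements of $I_X$ are called *charts* and are composed from left to right. For $A\subseteq X$ we write $Af=\{xf\mid x\in A\cap\operatorname{dom}f\}$. The *collapse* and *defect* of $f$ are
$$c(f)=|X\setminus\operatorname{dom}f|,\qquad d(f)=|X\setminus\operatorname{im}f|.$$
A chart $f$ is *total* if $\operatorname{dom}f=X$, in which case $ff^{-1}$ is the identity. If $f$ and $g$ are total, then $d(fg)=d(f)+d(g)$. The set of charts whose domain is not large is denoted by $\mathfrak F_X$.

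A *maximal (inverse) subsemigroup* is a maximal member of the set of proper (inverse) subsemigroups. For $W\subseteq X$, we regard $\operatorname{Sym}(W)$ as the group of permutations of $X$ that fix every point outside $W$.

**Lemma 2.1.** *Let $P,Q\subseteq W\subseteq X$, where $Q$ is large and $|W\setminus P|\ge|W\setminus Q|$. Then some element of $\operatorname{Sym}(W)$ maps $P$ into $Q$.*

*Proof.* It suffices to find $Q'\subseteq Q$ with $|Q'|=|P|$ and $|W\setminus Q'|=|W\setminus P|$. If $W\setminus P$ is large, take any $Q'\subseteq Q$ of size $|P|$ with $Q\setminus Q'$ large. Otherwise $P$ is large, and we delete fewer than $\kappa$ points from $Q$ so that its complement in $W$ has size $|W\setminus P|$. ∎

### 2.2 The Four Groups

Throughout, $G$ is one of the following groups:

- **(a)** the symmetric group $\operatorname{Sym}(X)$;
- **(b)** the pointwise stabiliser $\operatorname{Sym}(X)_{(\Sigma)}$ of a finite non-empty set $\Sigma\subseteq X$;
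- **(c)** the stabiliser $\operatorname{Sym}(X)_{\{\mathcal F\}}$ of an ultrafilter $\mathcal F$ on $X$, consisting of the permutations $g$ such that $Ag\in\mathcal F\Leftrightarrow A\in\mathcal F$ for all $A\subseteq X$;
- **(d)** the stabiliser $\operatorname{Stab}(\mathcal P)$ of a partition $\mathcal P=\{\Sigma_0,\dots,\Sigma_{n-1}\}$ of $X$ into $n\ge2$ large parts, consisting of the permutations that map parts onto parts.

The *free* sets are, respectively, all subsets of $X$, the sets disjoint from $\Sigma$, the sets not in $\mathcal F$, and the subsets of a single part. In every case $\operatorname{Sym}(W)\subseteq G$ whenever $W$ is free.

Let $m$ be $1$, $|\Sigma|+1$, $2$ or $n$, respectively. In cases (a)–(c), the union of two free sets is free, and among any $m$ pairwise disjoint sets at least one is free. It follows that every large set has a large free subset, which is also true in case (d). We fix a free moiety $Y$ of $X$, taking $Y=\Sigma_0$ in case (d).

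**Lemma 2.2.** *Let $\lambda$ be a cardinal, and let $D,Z\subseteq X$, where $|D|\ge m\lambda$ and $Z$ is large. Then $|Dg\cap Z|\ge\lambda$ for some $g\in G$.*

*Proof.* We first arrange that some free set $W$ has $|D\cap W|\ge\lambda$ and $Z\cap W$ large. In cases (a)–(c), the set $D$ contains $m$ disjoint sets of size $\lambda$, one of which is free. Let $W$ be its union with a large free subset of $Z$. In case (d), let $W$ be a part that has large intersection with $Z$. Some part contains at least $\lambda$ points of $D$, and after moving $D$ by an element of $G$ we may assume that this part is $W$.

Now choose $P\subseteq D\cap W$ of size $\lambda$ with $W\setminus P$ large, and apply Lemma 2.1 with $Q=Z\cap W$. ∎

## 3 Preliminary Results

An *upset* is a family of subsets of $X$ that contains $X$ and is closed under taking supersets.

**Definition 3.1 (Stabiliser of an upset).** For an upset $\mathcal A$, let
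$$M(\mathcal A)=\{f\in I_X\mid Af\in\mathcal A\text{ whenever }A\in\mathcal A\text{ and }A\subseteq\operatorname{dom}f\},$$
and let $N(\mathcal A)=M(\mathcal A)\cap M(\mathcal A)^{-1}$. We call $\mathcal A$ *admissible* if

1. $\mathcal A$ is $G$-invariant and $Y\notin\mathcal A$; and
2. every member of $\mathcal A$ contains the image of a total chart in $N(\mathcal A)$.

If $A\subseteq\operatorname{dom}(fg)$, then $A\subseteq\operatorname{dom}f$ and $Af\subseteq\operatorname{dom}g$. Hence $M(\mathcal A)$ is a subsemigroup and $N(\mathcal A)$ is an inverse subsemigroup. Note that every chart whose domain is not in $\mathcal A$ belongs to $M(\mathcal A)$ vacuously.

**Proposition 3.2.** *If $\mathcal A$ is admissible, then $M(\mathcal A)$ is a maximal subsemigroup and $N(\mathcal A)$ is a maximal inverse subsemigroup of $I_X$. Both contain $G$.*

*Proof.* By condition 1, both contain $G$ and neither contains a bijection from $X$ onto $Y$.

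Let $f\notin M(\mathcal A)$, and choose $A\in\mathcal A$ with $A\subseteq\operatorname{dom}f$ and $Af\notin\mathcal A$. Take a total $h\in N(\mathcal A)$ with $\operatorname{im}h\subseteq A$. Then $k=hf$ is total, and no subset of $\operatorname{im}k$ belongs to $\mathcal A$. So for every $t\in I_X$ we have $k^{-1}t\in M(\mathcal A)$ and $k^{-1}tk\in N(\mathcal A)$. Moreover,
$$t=k\,(k^{-1}t)=k\,(k^{-1}tk)\,k^{-1}.$$
Thus $M(\mathcal A)\cup\{f\}$ generates $I_X$ as a semigroup, and $N(\mathcal A)\cup\{f\}$ generates it as an inverse semigroup. This proves both assertions, since for any chart outside $N(\mathcal A)$, either the chart or its inverse lies outside $M(\mathcal A)$. ∎

We next attach an upset to each subsemigroup.

**Definition 3.3 (Reachable sets).** For a subsemigroup $U$ of $I_X$ containing $G$, let
$$\mathcal R(U)=\{A\subseteq X\mid \operatorname{im}h\subseteq A\text{ for some total }h\in U\}.$$
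Let $\mu(U)$ be the least cardinal greater than the defect of every total chart in $U$.

If $h,f\in U$, the chart $h$ is total, and $\operatorname{im}h\subseteq A\subseteq\operatorname{dom}f$, then $hf$ is total with image contained in $Af$. Therefore
$$U\subseteq M(\mathcal R(U)).\tag{3.1}$$
In particular, $\mathcal R(U)$ is $G$-invariant.

**Lemma 3.4.** *Let $U$ be a subsemigroup containing $G$. If $Y$ belongs to both $\mathcal R(U)$ and $\mathcal R(U^{-1})$, then $U=I_X$.*

*Proof.* Choose total charts $f\in U$ and $g\in U^{-1}$ with images in $Y$. The set $Y\setminus\operatorname{im}(f^2)$ contains the large set $(X\setminus Y)f$, and similarly for $g$. After replacing both charts by their squares, we may thus assume that $Y\setminus\operatorname{im}f$ and $Y\setminus\operatorname{im}g$ are large.

Let $t\in I_X$. Define an injection from $\operatorname{im}f$ to $Y$ by sending $xf$ to $xtg$ for $x\in\operatorname{dom}t$, and sending the remaining points into a moiety of $Y\setminus\operatorname{im}g$. Its domain and image both have large complements in $Y$, so it extends to some $p\in\operatorname{Sym}(Y)\subseteq G$. Then $t=fpg^{-1}\in U$. ∎

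**Theorem 3.5.** *Let $\mathfrak L$ be a collection of admissible upsets. Suppose that $\mathcal R(U)\in\mathfrak L$ for every subsemigroup $U\supseteq G$ with $Y\notin\mathcal R(U)$. Then the maximal subsemigroups of $I_X$ containing $G$ are the $M(\mathcal A)$ and $M(\mathcal A)^{-1}$ with $\mathcal A\in\mathfrak L$. The maximal inverse subsemigroups containing $G$ are the $N(\mathcal A)$ with $\mathcal A\in\mathfrak L$.*

*Proof.* The listed semigroups are maximal and contain $G$, by Proposition 3.2 and because inversion is an anti-automorphism of $I_X$ that preserves $G$.

Conversely, let $U$ be a proper subsemigroup containing $G$. By Lemma 3.4, after replacing $U$ by $U^{-1}$ if necessary, we have $Y\notin\mathcal R(U)$. Then $\mathcal A=\mathcal R(U)$ belongs to $\mathfrak L$, and $U\subseteq M(\mathcal A)$ by (3.1). If $U$ is inverse, then also $U\subseteq N(\mathcal A)$. Maximality of $U$ turns the relevant inclusion into an equality. ∎

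It remains to compute $\mathcal R(U)$. For a non-zero cardinal $\mu$, put
$$\mathcal C_\mu=\{A\subseteq X\mid A\text{ is large and }|X\setminus A|<\mu\}.$$
By definition, $\mathcal R(U)\subseteq\mathcal C_{\mu(U)}$ and $\mu(U)\le\kappa^+$. Since $d(f^j)=j\,d(f)$ for total $f$ and $j\geq 1$, the cardinal $\mu(U)$ is either $1$ or infinite.

**Lemma 3.6 (Exchange lemma).** *Let $U$ be a subsemigroup containing $G$, let $A\in\mathcal R(U)$, and let $B\in\mathcal C_{\mu(U)}$. If $W$ is a free set and $B\cap W$ is large, then*
$$(A\setminus W)\cup(B\cap W)\in\mathcal R(U).$$
*In particular, if also $A\setminus W\subseteq B$, then $B\in\mathcal R(U)$.*

*Proof.* Put $\lambda=|W\setminus B|$, so that $\lambda<\mu(U)$. We first find a total $k\in U$ such that
$$\operatorname{im}k\subseteq A\qquad\text{and}\qquad|W\setminus\operatorname{im}k|\ge\lambda.$$
Choose a total $h\in U$ with $\operatorname{im}h\subseteq A$. If $W\setminus\operatorname{im}h$ is large, take $k=h$. Otherwise $Z=Wh^{-1}$ is large. Since $m\lambda<\mu(U)$, some total $f\in U$ has $d(f)\ge m\lambda$. Lemma 2.2, applied to $D=X\setminus\operatorname{im}f$, gives $g\in G$ with $|Z\setminus\operatorname{im}(fg)|\ge\lambda$. We can then take $k=fgh$, because $h$ maps $Z\setminus\operatorname{im}(fg)$ injectively into $W\setminus\operatorname{im}k$.

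By Lemma 2.1, some $p\in\operatorname{Sym}(W)\subseteq G$ maps $W\cap\operatorname{im}k$ into $B\cap W$. The total chart $kp\in U$ has its image in $(A\setminus W)\cup(B\cap W)$. ∎

Our last preliminary result translates $M(\mathcal A)$ into the language of collapse and defect. For a finite set $\Gamma\subseteq X$, possibly empty, let $\mathcal F_\Gamma=\{A\subseteq X\mid\Gamma\subseteq A\}$. We say that a chart $f$ *preserves* a family $\mathcal E$ if $Cf\in\mathcal E$ for all $C\in\mathcal E$.

**Lemma 3.7.** *Let $\mathcal E$ be an ultrafilter or a family $\mathcal F_\Gamma$, and let $\mu$ be $1$ or infinite. Suppose that some $K\in\mathcal E$ has $|K|<\mu$. Then the upset $\mathcal A=\mathcal C_\mu\cap\mathcal E$ satisfies condition 2 of Definition 3.1, and*
$$M(\mathcal A)=\{f\in I_X\mid\operatorname{dom}f\notin\mathcal A\ \lor\ (f\text{ preserves }\mathcal E\ \land\ d(f)<\mu)\}.$$

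*Proof.* As in Section 2.2, every large set has a large subset $Z$ with $X\setminus Z\in\mathcal E$.

To prove the formula, we need only consider charts $f$ with $\operatorname{dom}f\in\mathcal A$. Suppose first that $f$ preserves $\mathcal E$ and $d(f)<\mu$. If $A\in\mathcal A$ and $A\subseteq\operatorname{dom}f$, then $Af$ is a large member of $\mathcal E$, and $|X\setminus Af|\le d(f)+|X\setminus A|<\mu$. So $f\in M(\mathcal A)$.

Conversely, let $f\in M(\mathcal A)$. Then $\operatorname{im}f\in\mathcal A$, so $d(f)<\mu$. Given $C\in\mathcal E$, choose a large $Z\subseteq\operatorname{im}f$ with $X\setminus Z\in\mathcal E$, and put
$$E=K\setminus(Cf\cup Z),\qquad A=(\operatorname{dom}f)\setminus Ef^{-1}.$$
The set $A$ contains both $C\cap\operatorname{dom}f\in\mathcal E$ and the large set $Zf^{-1}$, and $|X\setminus A|\le c(f)+|K|<\mu$. Hence $A\in\mathcal A$, and so $Af\in\mathcal E$. As $Af$ is disjoint from $E$, the set $Cf$ contains $Af\cap K\cap(X\setminus Z)\in\mathcal E$. Thus $f$ preserves $\mathcal E$.

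For condition 2, let $A\in\mathcal A$ and choose a large $Z\subseteq A$ with $X\setminus Z\in\mathcal E$. There is a bijection $h\colon X\to A$ that fixes $A\setminus Z$ pointwise. Since $A\setminus Z\in\mathcal E$, both $h$ and $h^{-1}$ preserve $\mathcal E$. Both have defect less than $\mu$, so $h\in N(\mathcal A)$ by the formula. ∎

In the proofs below, $U$ always denotes a subsemigroup containing $G$ with $Y\notin\mathcal R(U)$. When computing $\mathcal R(U)$, we abbreviate $\mathcal R(U)$ to $\mathcal R$ and $\mu(U)$ to $\mu$.

## 4 The Symmetric Group

We call the upsets $\mathcal C_\mu$ with $\mu=1$ or $\aleph_0\le\mu\le\kappa$ *symmetric*. They are invariant under $\operatorname{Sym}(X)$ and contain no moiety of $X$. By Lemma 3.7 with $\mathcal E=\mathcal F_\emptyset$ and $K=\emptyset$, they are admissible for each of our four groups. Since $Y\in\mathcal C_{\kappa^+}$, we also have, for each of the groups,
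$$\text{if }\mathcal R=\mathcal C_{\mu(U)},\text{ then }\mathcal R\text{ is symmetric.}\tag{4.1}$$

**Theorem 4.1.** *The maximal subsemigroups of $I_X$ containing $\operatorname{Sym}(X)$ are*
$$S_\mu=\{f\in I_X\mid c(f)\ge\mu\ \lor\ d(f)<\mu\}$$
*and $S_\mu^{-1}$, where $\mu=1$ or $\aleph_0\le\mu\le\kappa$. The maximal inverse subsemigroups containing $\operatorname{Sym}(X)$ are the $S_\mu\cap S_\mu^{-1}$.*

*Proof.* Lemma 3.7 gives $S_\mu=M(\mathcal C_\mu)$. For any $U$, the exchange lemma with $A=W=X$ gives $\mathcal R=\mathcal C_\mu$. By (4.1), Theorem 3.5 applies to the collection of symmetric upsets. ∎

For countable $X$, the semigroups $S_1$ and $S_{\aleph_0}$ are the $S$ and $T$ of [10].

## 5 The Pointwise Stabiliser

**Theorem 5.1.** *Let $\Sigma$ be a finite non-empty subset of $X$. The maximal subsemigroups of $I_X$ containing $\operatorname{Sym}(X)_{(\Sigma)}$ but not $\operatorname{Sym}(X)$ are*
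$$P_{\Gamma,\mu}=\{f\in I_X\mid\Gamma\nsubseteq\operatorname{dom}f\ \lor\ c(f)\ge\mu\ \lor\ (\Gamma f=\Gamma\ \land\ d(f)<\mu)\}\cup\mathfrak F_X$$
*and $P_{\Gamma,\mu}^{-1}$, where $\emptyset\ne\Gamma\subseteq\Sigma$ and $\aleph_0\le\mu\le\kappa^+$. The maximal inverse subsemigroups with this property are the $P_{\Gamma,\mu}\cap P_{\Gamma,\mu}^{-1}$.*

*Proof.* As $\Gamma$ is finite, a chart $f$ preserves $\mathcal F_\Gamma$ exactly when $\Gamma f=\Gamma$. The upset $\mathcal C_\mu\cap\mathcal F_\Gamma$ is $G$-invariant and omits $Y$. By Lemma 3.7, it is admissible and $M(\mathcal C_\mu\cap\mathcal F_\Gamma)=P_{\Gamma,\mu}$. A permutation interchanging $Y$ and $X\setminus Y$ does not lie in $P_{\Gamma,\mu}$, so none of the listed semigroups contains $\operatorname{Sym}(X)$. By Theorem 3.5, it remains to show that $\mathcal R$ is either symmetric or one of these upsets.

If $\mu=1$, then $\mathcal R=\{X\}=\mathcal C_1$, so let $\mu$ be infinite. Choose a total $h\in U$ for which $\Gamma=\Sigma\cap\operatorname{im}h$ is as small as possible. The exchange lemma with $A=\operatorname{im}h$ and $W=X\setminus\Sigma$ gives
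$$\mathcal C_\mu\cap\mathcal F_\Gamma\subseteq\mathcal R.$$
In particular $X\setminus\{x\}\in\mathcal R$ for every $x\notin\Gamma$, and so $\bigcap\mathcal R\subseteq\Gamma$.

For every total $f\in U$ we have $\operatorname{im}(fh)\subseteq\operatorname{im}h$. The choice of $h$ then forces $\Gamma\subseteq\operatorname{im}(fh)$, whence $\Gamma h^{-1}\subseteq\operatorname{im}f$. Therefore
$$\Gamma h^{-1}\subseteq\bigcap\mathcal R\subseteq\Gamma.$$
The outer sets have the same finite size, so $\bigcap\mathcal R=\Gamma$ and $\mathcal R=\mathcal C_\mu\cap\mathcal F_\Gamma$. If $\Gamma$ is empty, this upset is symmetric by (4.1). ∎

For countable $X$, the semigroups $P_{\Gamma,\aleph_1}$ and $P_{\Gamma,\aleph_0}$ are the $P_\Gamma$ and $Q_\Gamma$ of [10].

## 6 Stabiliser of an Ultrafilter

Let $\mathcal F$ be an ultrafilter on $X$, and let $\nu$ be the least cardinality of a member of $\mathcal F$. If a chart $f$ preserves $\mathcal F$ and $C\notin\mathcal F$, then $Cf$ is disjoint from $(X\setminus C)f\in\mathcal F$. Thus $f$ preserves $\mathcal F$ exactly when $Cf\in\mathcal F\Leftrightarrow C\in\mathcal F$ for all $C\subseteq X$.

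**Theorem 6.1.** *The maximal subsemigroups of $I_X$ containing $\operatorname{Sym}(X)_{\{\mathcal F\}}$ but not $\operatorname{Sym}(X)$ are*
$$V_{\mathcal F,\mu}=\{f\in I_X\mid\operatorname{dom}f\notin\mathcal F\ \lor\ c(f)\ge\mu\ \lor\ (f\text{ preserves }\mathcal F\ \land\ d(f)<\mu)\}\cup\mathfrak F_X$$
*and $V_{\mathcal F,\mu}^{-1}$, where $\mu$ is infinite and $\nu<\mu\le\kappa^+$. The maximal inverse subsemigroups with this property are the $V_{\mathcal F,\mu}\cap V_{\mathcal F,\mu}^{-1}$.*

*Proof.* For these $\mu$, the upset $\mathcal C_\mu\cap\mathcal F$ is $G$-invariant and omits $Y$. By Lemma 3.7, it is admissible and $M(\mathcal C_\mu\cap\mathcal F)=V_{\mathcal F,\mu}$. A permutation interchanging $Y$ and $X\setminus Y$ does not lie in $V_{\mathcal F,\mu}$. Again it remains to show that $\mathcal R$ is either symmetric or one of these upsets.

Suppose that $A\in\mathcal R$, $B\in\mathcal C_\mu$ and $A\setminus B\notin\mathcal F$. The union $W$ of $A\setminus B$ with a large free subset of $B$ is free, so $B\in\mathcal R$ by the exchange lemma.

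Taking $A=X$ shows that $\mathcal C_\mu\cap\mathcal F\subseteq\mathcal R$. If some $A\in\mathcal R$ is not in $\mathcal F$, then taking that $A$ shows that $\mathcal C_\mu\subseteq\mathcal R$. Hence $\mathcal R$ is $\mathcal C_\mu\cap\mathcal F$ or $\mathcal C_\mu$. These two upsets coincide when $\mu\le\nu$, and (4.1) completes the proof. ∎

For countable $X$ and non-principal $\mathcal F$, only $\mu=\aleph_1$ occurs, and $V_{\mathcal F,\aleph_1}$ is the $V_{\mathcal F}$ of [10].

## 7 Stabiliser of a Partition

Let $\mathcal P=\{\Sigma_0,\dots,\Sigma_{n-1}\}$ be a partition of $X$ into $n\ge2$ large parts. For $f\in I_X$, define
$$\rho_f=\{(i,j)\in n\times n\mid\Sigma_if\cap\Sigma_j\text{ is large}\},$$
and put
$$A_{\mathcal P}=\{f\in I_X\mid\rho_f\in\operatorname{Sym}(n)\ \lor\ \operatorname{dom}\rho_f\ne n\}.$$
Let $\mathcal B$ be the upset of all sets that have large intersection with every part.

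**Lemma 7.1.** *We have $M(\mathcal B)=A_{\mathcal P}$. If $f\notin A_{\mathcal P}$, then there are a non-injective function $\varphi\colon n\to n$ and a set $B\in\mathcal B$ such that $B\subseteq\operatorname{dom}f$ and $(B\cap\Sigma_i)f\subseteq\Sigma_{i\varphi}$ for all $i\in n$.*

*Proof.* Since there are finitely many parts, $\operatorname{dom}f\in\mathcal B$ exactly when $\operatorname{dom}\rho_f=n$. If these conditions fail, then $f$ belongs to both $M(\mathcal B)$ and $A_{\mathcal P}$, so assume that they hold.

If $\rho_f$ is a permutation, then $f$ maps all but fewer than $\kappa$ points of $\Sigma_i\cap\operatorname{dom}f$ into $\Sigma_{i\rho_f}$, for each $i$. Hence $f\in M(\mathcal B)$.

Otherwise $\rho_f$ contains a function $\varphi\colon n\to n$ that is not a permutation. Indeed, either $\rho_f$ is itself a function, or it contains two functions that differ at exactly one point, and these cannot both be permutations. The set
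$$B=\bigcup_{i\in n}\left(\Sigma_i\cap\Sigma_{i\varphi}f^{-1}\right)$$
has the stated properties. As $\varphi$ is not surjective, $Bf$ is disjoint from some part, and so $f\notin M(\mathcal B)$. ∎

**Theorem 7.2.** *The maximal subsemigroups of $I_X$ containing $\operatorname{Stab}(\mathcal P)$ but not $\operatorname{Sym}(X)$ are $A_{\mathcal P}$ and $A_{\mathcal P}^{-1}$. The only maximal inverse subsemigroup with this property is $A_{\mathcal P}\cap A_{\mathcal P}^{-1}$.*

*Proof.* The upset $\mathcal B$ is $G$-invariant and omits $Y=\Sigma_0$. Given $A\in\mathcal B$, a total chart mapping each $\Sigma_i$ onto $A\cap\Sigma_i$ belongs to $N(\mathcal B)$ by Lemma 7.1. So $\mathcal B$ is admissible. It contains a moiety of $X$, which some permutation maps onto $Y$, and so $\operatorname{Sym}(X)\nsubseteq M(\mathcal B)$. By Theorem 3.5, it remains to show that $\mathcal R$ is either symmetric or equal to $\mathcal B$.

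Starting from $A=X$ and applying the exchange lemma to each part in turn, we obtain $\mathcal C_\mu\cap\mathcal B\subseteq\mathcal R$. If $\mu\le\kappa$, then $\mathcal C_\mu\subseteq\mathcal B$, and so $\mathcal R=\mathcal C_\mu$ is symmetric. We may therefore assume that $\mu=\kappa^+$, in which case $\mathcal B\subseteq\mathcal R$.

Suppose that $\mathcal R\ne\mathcal B$. Then some total $f\in U$ has $\operatorname{im}f\notin\mathcal B$, and hence $f\notin M(\mathcal B)$. Take $\varphi$ and $B$ from Lemma 7.1, and choose $A\in\mathcal R$ meeting as few parts as possible.

Assume that $A$ meets at least two parts. Since $G$ induces every permutation of the parts, we may suppose that $A$ meets $\Sigma_i$ and $\Sigma_j$, where $i\ne j$ and $i\varphi=j\varphi$. Apply the exchange lemma, with this $B$, to each part that meets $A$. This gives a set $A'\in\mathcal R$ that is contained in $B$ and meets the same parts as $A$. By (3.1) we have $A'f\in\mathcal R$, and $A'f$ meets fewer parts than $A$, contrary to the choice of $A$.

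Thus $A$ lies in a single part, and some element of $G$ maps it into $Y$. This contradicts $Y\notin\mathcal R$, so $\mathcal R=\mathcal B$. ∎
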